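\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Hop}{\mathrm{Hop}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title{A Sharp Rank Threshold for Low Rank Approximation\\ of Entrywise Transformed Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

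\begin{abstract}
Kernel methods and language models give rise to matrices $f(UV)$, where $U,V^\top\in\R^{n\times r}$ are thin and the scalar function $f$ acts on each entry. Sarl\'os, Song, Woodruff and Zhang proved that for $f(x)=|x|^p$ with $p$ odd, a relative error rank $k$ approximation needs $n^{2-o(1)}$ time under the Orthogonal Vectors Hypothesis, when $r$ is at least logarithmic and $k=n^{o(1)}$ is suitably large. We determine where this hardness begins. The lower bound holds as soon as $r$ and $k$ tend to infinity, however slowly, even if $U=V^\top$. On the other hand, for every fixed $k$ and all $r=n^{o(1)}$ we give a truly subquadratic $(1+\epsilon)$-approximation algorithm. Its exponent is arbitrarily close to $1$ for $k\le5$ and to $2-2/\lfloor k/2\rfloor$ for $k\ge6$. We also prove unconditional equivalences. For $f(x)=|x|$ and fixed $r\ge k-1$, rank $k$ approximation has exactly the time exponent of detecting a negative inner product in dimension $k-1$, whatever the approximation factor. For growing $r$ and $k$ it has the exponent of exact maximum inner product. Finally, we extend the lower bound to the common activation functions and to every continuous semialgebraic $f$ that is not a polynomial, which gives a dichotomy for that class.
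\end{abstract}

\section{Introduction}

Low rank approximation (LRA) replaces a matrix by one of rank $k$ that is cheap to store and to apply. In kernel methods, word embeddings and attention, the matrix to be compressed has the form $A=f(UV)$, with $U,V^\top\in\R^{n\times r}$ and $f$ applied entrywise. The input has only $2nr$ numbers, but writing $A$ down takes $n^2$ steps. We ask when one can find, in truly subquadratic time, a rank $k$ matrix whose Frobenius error is within a given factor of the best possible.

Two easy cases are known. If $A$ is positive semidefinite (PSD), then time nearly linear in $n$ suffices \cite{MW17,BCW20}. If $f$ is a fixed polynomial, then $A$ has an explicit thin factorization. Sarl\'os, Song, Woodruff and Zhang \cite{SSWZ23} gave the first time lower bounds outside these cases. Their main theorem (Theorem 3.1 there) concerns $f(x)=|x|^p$ for odd $p$. It states that, under the Orthogonal Vectors Hypothesis (OVH), there is a rank $k=n^{o(1)}$ for which any relative error approximation needs $n^{2-o(1)}$ time, even if $U=V^\top$. In their construction $r$ exceeds the dimension of the Orthogonal Vectors instance, so it is at least logarithmic, and $k$ is taken larger than $r^p$.

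This leaves three questions. What happens for smaller $k$? Which other functions are hard? And what is the true complexity of the problem, independently of any hypothesis? The last question has gained weight recently. The usual support for OVH was the Strong Exponential Time Hypothesis, and refutations of that hypothesis were announced in October 2026. OVH itself remains open; see \cite{Chu26} for an account.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Source & Time & Function or matrix & Parameters\\
\hline
\multicolumn{4}{|c|}{\textbf{Upper Bounds}}\\
\hline
\cite{MW17,BCW20} & $n$ & PSD & any $k$\\
\cite{SSWZ23} & $n$ & $x^p$ & any $r,k$\\
Theorem \ref{thm:alg} & $n^{1+\eta}$ & $|x|^p$, $p$ odd & any $r$; $k\le5$\\
Theorem \ref{thm:alg} & $n^{2-2/\lfloor k/2\rfloor+\eta}$ & $|x|^p$, $p$ odd & any $r$; fixed $k\ge6$\\
\hline
\multicolumn{4}{|c|}{\textbf{Lower Bounds under OVH}}\\
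\hline
\cite{SSWZ23} & $n^{2-o(1)}$ & $|x|^p+O(|x|^{p+1})$, $p$ odd & $r=\Omega(\log n)$; some $k=n^{o(1)}$\\
Theorems \ref{thm:odd}, \ref{thm:general} & $n^{2-o(1)}$ & the same, and GELU, $\tanh$, \dots & all $r,k=\omega(1)$\\
Corollary \ref{cor:dich} & $n^{2-o(1)}$ & semialgebraic, not polynomial & all $r,k=\omega(1)$\\
\hline
\multicolumn{4}{|c|}{\textbf{Unconditional Equivalences}}\\
\hline
Theorem \ref{thm:equiv} & that of $\Neg_{k-1}$ & $|x|$ & fixed $k\ge2$, $r\ge k-1$\\
Theorem \ref{thm:equiv} & that of exact Max-IP & $|x|^p$, $p$ odd & $r,k$ part of the input\\
\hline
\end{tabular}
\caption{Relative error LRA of $f(UV)$. Here $f$ is fixed and continuous, and $\eta>0$ is any constant. Factors $n^{o(1)}$ and factors polynomial in $r$, $k$, $1/\epsilon$ and the bit length are omitted.}
\label{tab}
\end{table}

\subsection{Our Contributions}

Our main result is that, under OVH, the quadratic barrier for $|x|^p$ begins exactly when the rank becomes unbounded. The conclusion of \cite{SSWZ23} holds for \emph{all} $r,k=\omega(1)$ in the range $n^{o(1)}$ (Theorem~\ref{thm:odd}). For every fixed $k$ it fails: there is a $(1+\epsilon)$-approximation algorithm with exponent arbitrarily close to
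\[
\gamma_k=2-\frac{2}{\max(2,\lfloor k/2\rfloor)}
\]
and with polynomial dependence on $r$ (Theorem~\ref{thm:alg}). The algorithm needs neither symmetry nor positive semidefiniteness. It also computes no matrix vector products with $A$. This is necessary, since such products need $n^{2-o(1)}$ time under OVH for large $r$ \cite{SSWZ23}. We know of no earlier subquadratic relative error algorithm in this setting.

The exponent $\gamma_k$ has a geometric explanation. Let $\Neg_m$ be the problem of deciding whether two lists of $n$ vectors in dimension $m$ contain a pair with negative inner product. For $f(x)=|x|$ and fixed $r\ge k-1$, we show that rank $k$ approximation and $\Neg_{k-1}$ reduce to each other with no loss in the exponent (Theorem~\ref{thm:equiv}). In particular, a $(1+\epsilon)$-approximation is no harder than an approximation to any finite factor. Beating $\gamma_k$ for some $k\ge6$ would beat the classical exponent \cite{AESW91} for bichromatic closest pair in $\R^{k-3}$. When $r$ and $k$ are part of the input, the problem is equivalent to exact integer maximum inner product (Max-IP). These reductions use no hypothesis.

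We then turn to other functions. We give one criterion under which the lower bound holds for all $r,k=\omega(1)$ (Theorem~\ref{thm:general}). It covers ReLU, GELU, softplus, the sigmoid, $\tanh$ and $\exp$. A local variant covers $\log^c(1+|x|)$ for rational $c>0$ and the Taylor series class of \cite[Theorem 3.2]{SSWZ23}. Among continuous semialgebraic functions, the polynomials are the only ones that admit truly subquadratic LRA under OVH (Corollary~\ref{cor:dich}). This settles, for that class, the classification question posed in \cite{SSWZ23}. Functions such as $\cos x$ and irrational powers of $|x|$ remain unclassified. Table~\ref{tab} compares the results.

\subsection{Related Work in Attention, Geometry and Sampling}

The fine-grained complexity of applying an attention matrix has been studied closely \cite{AS23,HAP26}. Closest in spirit to our results are the algorithms for attention in fixed dimension \cite{GHSXY26,HC26}, the latter of which matches the best known bounds for Max-IP. There the fixed parameter is the input dimension $r$. Our algorithm allows large $r$, and its geometry takes place in dimension $k-1$.

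Our lower bounds keep the central idea of \cite{SSWZ23}, which is to hide a sparse matrix in a low rank one and find it by leverage scores. The passage to arbitrarily slowly growing dimension is due to Saha, Xu and Ye \cite{SXY26}, following Williams \cite{Wil18} and Chen \cite{Che20}. Theorem~\ref{thm:odd} is a short combination of these two ingredients with isolation in the style of \cite{VV86}. The main new work lies in the algorithm, the converse reductions and the treatment of general $f$.

The algorithm uses length-squared and adaptive sampling \cite{FKV04,DRVW06}, regression by leverage score sampling \cite{DMM08}, sampling by random rescaling \cite{AKO11,JW18}, and barycentric spanners \cite{AK08}. Its geometric recursion follows Clarkson \cite{Cla88}. Lemma~\ref{lem:coreset} is a version of the coreset of Edwards and Varadarajan \cite{EV05} for unions of slabs.

\section{Preliminaries}

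We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $M_i$ for row $i$ of $M$. The matrix $[A]_k$ is a best rank $k$ approximation of $A$, and $\tau_k(A)=\|A-[A]_k\|$. Scalar functions act entrywise, and $M^{\circ p}$ is the entrywise power. For a subspace $\cW\subseteq\R^n$ with orthogonal projector $P_\cW$, the \emph{leverage score} of $j$ is $\|P_\cW e_j\|^2$. These scores sum to $\dim\cW$.

A matrix has \emph{width} $s$ if it is given as a product of two matrices with inner dimension $s$. Widths add under sums. They multiply under entrywise products, by tensoring the factors. In particular, if $M$ has width $s$ and $q$ is a polynomial of degree at most $D$, then $q(M)$ has width $(s+1)^D$, with a right factor that does not depend on $q$.

Our algorithms return a \emph{$(1+\epsilon)$-approximation}, that is, a matrix $B$ of width at most $k$ with $\|A-B\|\le(1+\epsilon)\tau_k(A)$. Our lower bounds apply to a weaker task, as in \cite{SSWZ23}. A \emph{$(\Delta,\alpha)$-subspace}, where $\Delta\ge1$, is a subspace $\cW$ of dimension at most $k$, given by a basis, with
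\[
\|A-AP_\cW\|\le\Delta\,\tau_k(A)+\alpha .
\]

We work on a word RAM, and algorithms may err with probability $1/3$. A matrix has \emph{$L$ bits} if it is an integer matrix divided by one integer, all of these integers being at most $2^L$ in absolute value. Inputs have $L\ge\log n$ bits. The notation $O^*$ hides $n^{o(1)}$ and a polynomial in $r,k,m,L,1/\epsilon$, whose degree may depend on quantities declared fixed. Outputs have $O^*(1)$ bits. A parameter is \emph{slowly growing} if it tends to infinity, is $n^{o(1)}$, and is computable in time $n^{o(1)}$.

Given $x_1,\dots,x_n,y_1,\dots,y_n\in\Z^m$, Hopcroft's problem $\Hop_m$ asks whether some $\langle x_i,y_j\rangle$ is zero, and $\Neg_m$ asks whether some $\langle x_i,y_j\rangle$ is negative. In both cases we call such a $j$ a \emph{witness}. Up to a change of sign and one extra coordinate, $\Neg_m$ is the decision version of exact Max-IP. Since $\|x-y\|^2-\theta$ has width $m$ for $x,y\in\Z^{m-2}$, it also contains the decision version of bichromatic closest pair in dimension $m-2$.

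\begin{assumption}[OVH \cite{Wil05}]
For every $\delta>0$ there is a constant $c$ such that no randomized algorithm solves $\Hop_{c\log n}$ on $\{0,1\}$-vectors in time $O(n^{2-\delta})$.
\end{assumption}

\begin{fact}[{\cite[Theorem 4.7]{SXY26}}]\label{fact:sxy}
Under OVH, for every slowly growing $m$, the problem $\Hop_m$ with $O(\log n)$-bit entries needs time $n^{2-o(1)}$.
\end{fact}

\begin{fact}[\cite{HW87,Cla88}]\label{fact:geom}
Fix a dimension $d$. The following hold with constants depending only on $d$.
(a) For a finite multiset $J\subset\R^d$ and a uniform sample of $t\ge2$ of its points, with probability at least $1/2$ every open halfspace that misses the sample contains $O(|J|\log t/t)$ points of $J$.
(b) A bounded polytope in $\R^d$ defined by $t$ inequalities has a triangulation, on its own vertices, with $O(t^{\lfloor d/2\rfloor})$ simplices.
\end{fact}

\begin{fact}[Barycentric spanners \cite{AK08}]\label{fact:span}
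Let $N$ have row set $I$, width $\rho$ and $L$-bit factors. In time $|I|\poly(\rho,L)$ one can find a set $C$ of at most $\rho$ rows such that $\max_{i\in I}|N_{ij}|\le2\rho\max_{i\in C}|N_{ij}|$ for every column $j$.
\end{fact}

To obtain $C$, choose a basis among the rows of the left factor. While some row has a coefficient of absolute value above $2$ in this basis, exchange it for the corresponding basis row. Each exchange at least doubles the volume of the basis, so there are $\poly(\rho,L)$ exchanges. A maximum over the empty set is $0$ throughout.

\section{LRA Runtime Lower Bounds}

All of our reductions follow Algorithm~\ref{alg:red}. It first discards vectors $y_j$ at random so that one witness remains. It then builds a matrix that is close to a low rank matrix except in the column of that witness. Isolation makes the sparse part cost one unit of rank, or two in the symmetric case, where \cite{SSWZ23} allow $n^{o(1)}$. The next lemma shows that any approximation exposes the column.

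\begin{algorithm}[ht]
\caption{Finding a witness by LRA}\label{alg:red}
\begin{algorithmic}[1]
\For{$\ell=1,\dots,\lceil\log_2n\rceil+1$, each a large constant number of times}
\State Keep each $y_j$ independently with probability $2^{-\ell}$.
\State Build an LRA instance $A=f(UV)$ and an auxiliary subspace $\cM$.
\State Compute a $(\Delta,\alpha)$-subspace $\cW$ for $A$, and the leverage scores of $\cM+\cW$.
\State For each $y_j$ whose column has score at least $3/4$, compute all $\langle x_i,y_j\rangle$.
\EndFor
\State Answer YES if a witness was seen, and NO otherwise.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:detect}
Let $A=A_0+S+E$, where the rows of $A_0$ lie in $\cM$, $\rank(A_0+S)\le k$, some row of $S$ equals $\pm he_j^\top$ with $h>0$, and $\|E\|\le h/(8\Delta)$. If $\cW$ is a $(\Delta,h/4)$-subspace for $A$, then $j$ has leverage score at least $3/4$ in $\cM+\cW$.
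\end{lemma}

\begin{proof}
We have $\tau_k(A)\le\|E\|$, so each row of $A$ is within $\Delta\|E\|+h/4$ of $\cW$. Each row of $S=A-A_0-E$ is therefore within $(\Delta+1)\|E\|+h/4\le h/2$ of $\cM+\cW$. Thus $e_j$ is within $1/2$ of $\cM+\cW$.
\end{proof}

Algorithm~\ref{alg:red} never errs on NO instances. If there are $w\ge1$ witnesses, then some $\ell$ has $1/4\le w2^{-\ell}\le1/2$, and for this $\ell$ exactly one witness is kept with probability at least $1/8$. Each round inspects at most $\frac43(k+\dim\cM)$ vectors $y_j$. When $\dim\cM=\poly(m)$, the cost is thus $O(\log n)$ calls to LRA and $O^*(n)$ further time. In each reduction it remains only to verify the hypotheses of Lemma~\ref{lem:detect} when exactly one witness is kept.

\subsection{Odd Powers of $|x|$}

\begin{theorem}\label{thm:odd}
Fix an odd integer $p\ge1$ and let $f(x)=|x|^p$. Let $\Delta\ge1$ be arbitrary and $\alpha\le\poly(n)$. Then $\Neg_m$ can be solved in time $O^*(n)$ plus $O(\log n)$ computations of a $(\Delta,\alpha)$-subspace on $O(L)$-bit inputs, for any $r\ge m$ and $k\ge m^p+1$. If $r\ge m+2$ and $k\ge(m+2)^p+2$, the inputs can be taken to have $U=V^\top$, with $2n$ rows.

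Consequently, under OVH, for all slowly growing $r$ and $k$, computing a $(\Delta,\alpha)$-subspace needs time $n^{2-o(1)}$, even if $U=V^\top$ and $L=O(\log n)$.
\end{theorem}

\begin{proof}
Let $X$ have rows $(1+\lceil2\alpha\rceil)x_i$. Let $Y$ have columns $y_j$, with discarded vectors replaced by zero. Put $U=X$ and $V=Y$, padded with zeros to inner dimension $r$. Suppose that $j$ is the only witness kept. Then $M=UV$ has negative entries only in column $j$. Hence $f(M)=M^{\circ p}+S$, where $S\ne0$ is supported on column $j$ and its nonzero entries exceed $4\alpha$. Lemma~\ref{lem:detect} applies with $A_0=M^{\circ p}$, which has width $m^p$, with $\cM$ the row space of its right factor, and with $E=0$.

For the symmetric version take
\begin{equation}\label{eq:sym}
U=\begin{pmatrix}X&T\mathbf 1&0\\ Y^\top&0&T\mathbf 1\end{pmatrix},
\qquad
UU^\top=\begin{pmatrix}XX^\top+T^2\mathbf 1\mathbf 1^\top&XY\\ (XY)^\top&Y^\top Y+T^2\mathbf 1\mathbf 1^\top\end{pmatrix}.
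\end{equation}
Choose the integer $T$ large enough that the diagonal blocks are nonnegative. Now $A_0=(UU^\top)^{\circ p}$ has width $(m+2)^p$. The matrix $S$ is supported on row and column $n+j$, so it has rank at most $2$. One of its first $n$ rows is $he_{n+j}^\top$ with $h>4\alpha$. Lemma~\ref{lem:detect} applies again.

Finally, integer vectors are orthogonal exactly when $\langle x,y\rangle^2-1<0$, so $\Hop_{m'}$ reduces to $\Neg_m$ with $m=m'^2+1$. Given slowly growing $r$ and $k$, take $m'$ as large as the constraints allow. It is slowly growing, and Fact~\ref{fact:sxy} gives the bound.
\end{proof}

The asymmetric reduction also works for lists of different lengths. Splitting one list into groups of size $d$ therefore gives the bound $(nd)^{1-o(1)}$ for $n\times d$ matrices with $n^{\Omega(1)}\le d\le n$, which is the form stated in \cite{SSWZ23}.

\subsection{General Functions}

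A kink in $f$ is not needed for hardness. It suffices that, after a polynomial substitution, $f$ approaches a polynomial without being equal to it. Call a continuous $f:\R\to\R$ \emph{admissible via $(\psi,q)$} if $\psi$ is a polynomial with rational coefficients, $q$ is a real polynomial, and for some $c>0$,
\begin{equation}\label{eq:adm}
f(\psi(w))=q(w)+O(w^{-c})\ \text{ as }w\to+\infty,
\qquad\text{but}\qquad f\circ\psi\ne q .
\end{equation}
The reduction sends orthogonal pairs to a point where $f\circ\psi$ and $q$ differ, and all other pairs far to the right. The proofs for this subsection are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:general}
Assume OVH. Let $r$ be slowly growing, $\Delta\le\poly(n)$ and $\alpha\le n^{-\omega(1)}$. Computing a $(\Delta,\alpha)$-subspace for $f(UV)$ with $L=O(\log n)$ needs time $n^{2-o(1)}$ in each of the following cases.
\begin{enumerate}
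\item[(a)] $f$ is admissible via $(\psi,q)$ and $k$ is slowly growing. If $q=0$, the bound also holds for every fixed $k\ge1$.
\item[(b)] $U=V^\top$, $k$ is slowly growing, and $f$ is admissible via $(\psi,q)$ with $\psi(w)\to+\infty$ as $w\to+\infty$.
\item[(c)] $U=V^\top$, $k$ is slowly growing, and $f(x)=f_0(x)+a|x|^p+O(|x|^{p+\kappa})$ as $x\to0$. Here $f_0$ is a polynomial, $a\ne0$, $\kappa>0$, and $p>0$ is rational and not an even integer.
\end{enumerate}
\end{theorem}

Case (a) with $\psi(w)=-w$ and $q=0$ shows that $\exp$, ReLU, GELU, softplus and the sigmoid are hard already for $k=1$. Case (b) with $\psi(w)=w$ covers the last four of these and $\tanh$. Case (c) covers $\log^c(1+|x|)$ for rational $c>0$. One takes $p=c$, unless $c$ is an even integer, in which case one takes $f_0=x^c$ and $p=c+1$.

\begin{corollary}\label{cor:dich}
Fix a continuous semialgebraic $f:\R\to\R$, and let $r$ and $k$ be slowly growing. If $f$ is a polynomial, then $f(UV)$ has width $n^{o(1)}$, so LRA takes $n^{1+o(1)}$ arithmetic operations. Otherwise, under OVH, LRA to within any factor $\poly(n)$ needs time $n^{2-o(1)}$, even if $U=V^\top$.
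\end{corollary}

\section{LRA Algorithms from Residual Pivots}

We now show that the condition $k\to\infty$ in Theorem~\ref{thm:odd} cannot be removed.

\begin{theorem}\label{thm:alg}
Fix integers $p,k\ge1$ and a real $\eta>0$. Given $U$ and $V$, a $(1+\epsilon)$-approximation of rank at most $k$ to $|UV|^{\circ p}$ can be computed in time $n^{\gamma_k+\eta}\poly(r,L,1/\epsilon)$.
\end{theorem}

Since $|UV|^{\circ p}=|(UV)^{\circ p}|$, it suffices to treat $p=1$ with $r^p$ in place of $r$. The algorithm works with residuals
\[
R=|M|-B,\qquad M=UV\text{ of width }r,\qquad B=XY\text{ of width }m .
\]
Here $X$ has rows $x_i$ and $Y$ has columns $y_j$. A \emph{residual sample} is a row index $i$ drawn with probability $\|R_i\|^2/\|R\|^2$, or a report that $R=0$. A \emph{$K$-pivot} is an entry with $|R_{ij}|\ge\|R\|_\infty/K$. We reduce LRA to residual samples and residual samples to pivots. We then find pivots by a geometric decomposition of $B$ alone. The matrix $M$ enters only through $M^{\circ2}$, which is why $r$ does not affect the exponent.

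\subsection{From Pivots to Low Rank Approximation}

Adaptive sampling usually improves a rank $k$ approximation by sampling from its own residual. That would put the geometry in dimension $k$. Algorithm~\ref{alg:lra} raises the rank by one in each stage, and only samples residuals of width at most $k-1$. This saving is what makes the equivalence in Theorem~\ref{thm:equiv} exact.

\begin{algorithm}[ht]
\caption{LRA from residual samples (all sample sizes are $\poly(k/\epsilon)$)}\label{alg:lra}
\begin{algorithmic}[1]
\State Set $B_0=0$.
\For{$t=1,\dots,k$}
\State If $A=B_{t-1}$, return it. Otherwise draw residual samples from $A-B_{t-1}$.
\State Let $\cW$ be spanned by the sampled rows of $A$ and the rows of $B_{t-1}$.
\State Sample columns of $A$ by the leverage scores of $\cW$, and let $\cQ$ be their span.
\State Sample rows by the leverage scores of $\cQ$. Regress $A$ onto $\cQ$ on these rows to get $\hat A$.
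\State Let $B_t$ be a $(1+\epsilon)$-approximation of $\hat A$ of rank at most $t$, with columns in $\cQ$.
\EndFor
\State Return $B_k$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lra}
Let $A=|UV|$ and $\epsilon\le1/8$. With probability at least $0.99$, Algorithm~\ref{alg:lra} returns a $(1+7\epsilon)$-approximation. It takes time $n\poly(r,k,L,1/\epsilon)$ plus $\poly(k/\epsilon)$ residual samples, for matrices $B$ of width at most $k-1$ whose factors have $\poly(\log r,k,L,1/\epsilon)$ bits.
\end{lemma}

The proof is in Appendix~\ref{app:upper}. If $\tau_t(A)$ is comparable to $\tau_{t-1}(A)$, the additive error of residual sampling is already a relative error. Otherwise the spectrum has a large gap, and the column sample acts as one step of subspace iteration.

\begin{lemma}\label{lem:sample}
A residual sample can be drawn, up to total variation distance $O(n^{-2})$, in time $nK^2\poly(r,m,L)$ plus $O(K^2\log^4n)$ computations of $K$-pivots. These are for residuals with the same widths $r,m$ and with $O(L)$-bit factors.
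\end{lemma}

\begin{proof}
One pivot tells whether $R=0$. Suppose $R\ne0$ and ignore its zero rows. Put $\lambda=10\ln n$. Below, ``with high probability'' means with probability $1-O(n^{-8})$.

In one trial, draw independent standard exponential variables $\xi_j$ for the columns and $\xi'_i$ for the rows. Define
\[
w_i=\max_jR_{ij}^2/\xi_j,\qquad w=\sum_iw_i,\qquad \kappa_i=w_i/\xi'_i .
\]
The trial finds $i^*=\arg\max_i\kappa_i$ and accepts it with probability $\min(1,\|R_{i^*}\|^2/(\lambda w_{i^*}))$.

A minimum of independent exponentials is exponential with the sum of the rates, and each variable attains it with probability proportional to its rate. So $\|R_i\|^2/w_i$ is a standard exponential, and with high probability $\|R_i\|^2\le\lambda w_i$ for all $i$. Given any such $\xi$, we have $i^*=i$ with probability $w_i/w$. The trial therefore accepts $i$ with probability $\|R_i\|^2/(\lambda w)$, which is proportional to the desired distribution. Moreover $w\le\sum_{i,j}R_{ij}^2/\xi_j$ and $\mathbb E[\xi_j^{-1}\mathbf 1\{\xi_j\ge n^{-10}\}]=O(\log n)$. By Markov's inequality, $w=O(\log n)\|R\|^2$ with constant probability. Hence one of $O(\log^3n)$ independent trials accepts with high probability.

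It remains to find $i^*$. Scale column $j$ of $R$ by $\xi_j^{-1/2}$ and row $i$ by $(\xi'_i)^{-1/2}$, each rounded down to a power of two. The largest squared entry of row $i$ now lies in $[\kappa_i/16,\kappa_i]$. Repeatedly compute a $K$-pivot, record its row, and set that row to zero. Scaling by nonnegative numbers commutes with the absolute value, so every matrix in this process is a residual of the allowed form. Until $i^*$ is recorded, each round records a new row with $\kappa_i\ge\kappa_{i^*}/(16K^2)$.

Given $\xi$, the variable $w/\kappa_{i^*}$ is a standard exponential, so $\kappa_{i^*}\ge w/\lambda$ with high probability. The events $\kappa_i\ge w/(16K^2\lambda)$ are independent, and their probabilities sum to at most $16K^2\lambda$. By a Chernoff bound, at most $32K^2\lambda$ of them occur with high probability. So $i^*$ is recorded within that many rounds, and we identify it by reading the recorded rows.

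With high probability all the exponentials lie in $[n^{-10},\lambda]$ and the two largest $\kappa_i$ differ by a factor $1+n^{-O(1)}$. It therefore suffices to generate the exponentials to $O(\log n)$ bits.
\end{proof}

\subsection{Finding Pivots for Fixed Rank}

In this subsection $m\ge1$ is fixed. We first split a nonnegative matrix of width $m$ into rectangles on which it is constant up to a factor of $4$.

\begin{lemma}\label{lem:cover}
Fix $\eta>0$ and let $B$ have width $m$. In expected time $n^{\gamma_{m+1}+\eta}\poly(L)$ one can either find a negative entry of $B$, or partition its entries into rectangles $I\times J$ with the following properties. On each rectangle, $\beta\le B_{ij}\le4\beta$ for some $\beta\ge0$. The sum of $|I|+|J|$ over the rectangles is at most $n^{\gamma_{m+1}+\eta}\poly(L)$.
\end{lemma}

\begin{proof}
Let $d=\max(1,\lfloor(m-1)/2\rfloor)$, so that $\gamma_{m+1}=2d/(d+1)$. Let $t$ be a large constant. We treat a subproblem $I\times J$ as follows. If $\min(|I|,|J|)\le t^d$, check all entries and use singleton rectangles.

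Otherwise sample $t$ columns from $J$. If one has a negative entry, stop. If none does, all $x_i$ with $i\in I$ lie in the cone
\[
C=\{x\in\R^m:\langle x,y_j\rangle\ge0\text{ for every sampled }j\}.
\]
Intersect $C$ with each of the $2^m$ facets of the unit $\ell_1$ ball and apply Fact~\ref{fact:geom}(b) in dimension $m-1$. This covers $C$ by $O(t^d)$ cones, each generated by at most $m$ linearly independent vectors of $C$ with $O(L)$ bits. As $t$ is constant, they can be found in time $\poly(L)$.

Call $j\in J$ \emph{safe} for a cone with generators $v_l$ if $\mu_{lj}=\langle v_l,y_j\rangle\ge0$ for all $l$. By Fact~\ref{fact:geom}(a), with probability at least $1/2$ every cone has $O(|J|\log t/t)$ unsafe columns. We check this and resample until it holds.

Assign each $i\in I$ to one cone containing $x_i$, and write $x_i=\sum_l\lambda_{il}v_l$ with $\lambda_{il}\ge0$. For a safe column,
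\[
B_{ij}=\sum_l\lambda_{il}\mu_{lj}
\]
is a sum of nonnegative terms. Group the rows of the cone by the tuple $(\lfloor\log_2\lambda_{il}\rfloor)_l$ and its safe columns by $(\lfloor\log_2\mu_{lj}\rfloor)_l$, with $\log_20=-\infty$. There are $O(L)^m$ groups of each kind. On the product of two groups, term $l$ stays in an interval $[\beta_l,4\beta_l]$, so the sum stays in $[\beta,4\beta]$ with $\beta=\sum_l\beta_l$. We output these products. The time and the total side length are $(|I|+|J|)\poly(L)$.

For the unsafe columns, cut the rows of each cone into pieces of size at most $\lceil|I|/t^d\rceil$, giving $O(t^d)$ pieces in all. Recurse on each piece together with the unsafe columns of its cone, with the roles of rows and columns exchanged. The recursion uses only the original vectors, so bit lengths do not grow. Two levels give
\[
T(n)\le c\,t^{2d}\;T\!\left(\frac{c\,n\log t}{t^{d+1}}\right)+n\poly(L),
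\]
where $T(n)$ bounds the cost of subproblems with both sides at most $n$, and $c$ depends only on $m$. As $t\to\infty$, the exponent of this recurrence tends to $2d/(d+1)\ge1$.
\end{proof}

In particular, Lemma~\ref{lem:cover} finds a negative entry whenever there is one. Next we remove negative entries. Adding a constant to $B$ would raise its width, so we add an approximately constant matrix with the same left factor.

\begin{lemma}\label{lem:shift}
With $O(L^2)$ searches for a negative entry in matrices of width $m$, and $n\poly(L)$ further time, one can split the rows of $B$ into $O(L)$ groups with the following property. On each group, either $B\ge0$, or we obtain a matrix $B'\ge0$ of width $m$ with $O(L)$-bit factors and an entry $e_0$ such that $B_{e_0}<0$ and $\|B'-B\|_\infty\le4|B_{e_0}|$.
\end{lemma}

\begin{proof}
Clear denominators. Rows with $x_i=0$ form one group. Group the others by the sign vector $\sigma\in\{\pm1\}^m$ of $x_i$, counting zero as positive, and by the power of two $\omega$ with $\omega\le\|x_i\|_1<2\omega$. On one group define
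\[
B^\delta_{ij}=\langle x_i,y_j+\delta\sigma\rangle=B_{ij}+\delta\|x_i\|_1 .
\]
Suppose $B$ has a negative entry there. Then so does $B^\delta$ for $\delta=1/(2\omega)$, by integrality. On the other hand $B^\delta\ge0$ for $\delta\ge\|Y\|_\infty$. Trying the $O(L)$ powers of two in between, we find $\delta$ with $B^\delta\ge0$ together with a negative entry $e_0$ of $B^{\delta/2}$. Then $B_{e_0}<-\delta\omega/2$ and $\|B^\delta-B\|_\infty\le2\delta\omega$. Take $B'=B^\delta$.
\end{proof}

\begin{lemma}\label{lem:pivot}
For fixed $m$ and $\eta>0$, an $O(r^2)$-pivot of $R=|M|-B$ can be found in expected time $n^{\gamma_{m+1}+\eta}\poly(r,L)$.
\end{lemma}

\begin{proof}
First suppose $B\ge0$, and consider one rectangle from Lemma~\ref{lem:cover}. The matrix $N=M^{\circ2}-B^{\circ2}$ has width $\rho=r^2+m^2$. Entrywise we have $|N|=|R|\,(|M|+B)$, $\sqrt{|N|}\le|M|+B$ and $|M|\le B+\sqrt{|N|}$. Since $\beta\le B\le4\beta$,
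\[
\tfrac12\bigl(\beta+\sqrt{|N|}\bigr)\le|M|+B\le8\bigl(\beta+\sqrt{|N|}\bigr).
\]
Put $\varphi(x)=x/(\beta+\sqrt x)$ and $\varphi(0)=0$. It follows that
\[
\varphi(|N_{ij}|)/8\le|R_{ij}|\le2\varphi(|N_{ij}|).
\]
The function $\varphi$ is increasing, and $\varphi(x/s)\ge\varphi(x)/s$ for $s\ge1$. By Fact~\ref{fact:span}, in time $(|I|+|J|)\poly(r,L)$ we find an entry where $|N|$ is within a factor $2\rho$ of its maximum on the rectangle. At this entry $|R|$ is within a factor $K=32\rho$ of its maximum on the rectangle. The best entry over all rectangles is a $K$-pivot.

For general $B$, apply Lemma~\ref{lem:shift}, using Lemma~\ref{lem:cover} for the searches. On a group where $B$ has a negative entry, find a $K$-pivot $e$ of $R'=|M|-B'$. Since $B_{e_0}<0$, we have $|R_{e_0}|\ge|B_{e_0}|$, so $\|R-R'\|_\infty\le4|R_{e_0}|$. Therefore, on this group,
\[
\|R\|_\infty\le K|R'_e|+4|R_{e_0}|\le K|R_e|+4(K+1)|R_{e_0}| .
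\]
The best of the entries $e$ and $e_0$ over all groups is a $(5K+4)$-pivot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Reduce to $p=1$ and combine Lemmas \ref{lem:lra}, \ref{lem:sample} and \ref{lem:pivot} with $m=\max(1,k-1)$, for which $\gamma_{m+1}=\gamma_k$. We may assume that $n$ is large and that at most $n$ residual samples are needed. Otherwise $n\le\poly(k/\epsilon)$, and we can form $A$ and approximate it directly. The sampling errors thus add $O(1/n)$ to the failure probability. Stopping at ten times the expected running time gives the stated bound with success probability above $2/3$.
\end{proof}

\begin{remark}
The condition $r\to\infty$ in Theorem~\ref{thm:odd} is also necessary, by known results. For fixed $r$, each coordinate of $|UV|^{\circ p}z$ is a combination of $O(r^p)$ weighted halfspace range sums over the columns of $V$. Partition trees \cite{Mat92} compute all of these in truly subquadratic time, and LRA reduces to $\poly(k/\epsilon)$ such products by sketching, as in \cite[Section 4]{SSWZ23}.
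\end{remark}

\subsection{Equivalence with Negative Inner Product}

We finally show that any algorithm for $\Neg$ can replace the geometric decomposition. The following lemma is proved in Appendix~\ref{app:upper}.

\begin{lemma}[After \cite{EV05}]\label{lem:coreset}
Let $F$ and $G$ have fixed width. In time $n\poly(L)$ one can find a set $C$ of $\poly(L)$ rows such that, for every column $j$,
\[
\max_i\min(|F_{ij}|,|G_{ij}|)\le O(1)\cdot\max_{i\in C}\min(|F_{ij}|,|G_{ij}|).
\]
\end{lemma}

\begin{theorem}\label{thm:equiv}
Consider either of two settings.
\begin{enumerate}
\item[(i)] $f(x)=|x|$, the parameters $k\ge2$ and $r\ge k-1$ are fixed, and $m=k-1$.
\item[(ii)] $f(x)=|x|^p$ for a fixed odd $p\ge1$, and $r$, $k$ and $m$ are part of the input.
\end{enumerate}
In each setting, and for every $\gamma\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Neg_m$ can be solved in time $O^*(n^\gamma)$.
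\item[(b)] A $(1+\epsilon)$-approximation of $f(UV)$ can be computed in time $O^*(n^\gamma)$.
\item[(c)] For some finite $\Delta$, possibly depending on $n$, a $(\Delta,0)$-subspace for $f(UV)$ can be computed in time $O^*(n^\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking the row space of the output shows that (b) implies (c). Theorem~\ref{thm:odd} shows that (c) implies (a). Assume (a). By repeating the algorithm and repeatedly halving the set of columns, we can \emph{find} a negative entry with high probability in time $O^*(n^\gamma)$. As in the proof of Theorem~\ref{thm:alg}, it suffices to find an $O(1)$-pivot of $R=|M|-B$ in this time, where $B$ has width at most $k-1$. Clear denominators, and define entrywise
\[
H=\bigl||M|-|B|\bigr|=\min(|M-B|,|M+B|),\qquad B_-=\max(-B,0).
\]
Where $B\ge0$ we have $|R|=H$, and where $B<0$ we have $|R|=|M|+|B|$. In both cases
\[
\max(H,B_-)\le|R|\le H+2B_- .
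\]
So it suffices to maximize each of $H$ and $B_-$ up to a constant factor.

In setting (i), Lemma~\ref{lem:coreset} with $F=M-B$ and $G=M+B$ does this for $H$, by reading the rows in $C$. Lemma~\ref{lem:shift} does it for $B_-$, using searches in width $k-1$. Indeed, on each group, $B'\ge0$ gives $\|B_-\|_\infty\le\|B'-B\|_\infty\le4|B_{e_0}|$.

In setting (ii), let $N=M^{\circ2}-B^{\circ2}$ and $\Theta_{ij}=N_{ij}^2/(M_{ij}^2+B_{ij}^2)$, with $0/0=0$. Since $|N|=H\,(|M|+|B|)$ entrywise, $H_{ij}^2\le\Theta_{ij}\le2H_{ij}^2$. For $\theta>0$, the entries with $\Theta_{ij}>\theta$ and those with $(B_-)_{ij}>\theta$ are the negative entries of
\[
\theta(M^{\circ2}+B^{\circ2})-N^{\circ2}\qquad\text{and}\qquad B+\theta\mathbf 1\mathbf 1^\top,
\]
respectively. Both matrices have width $\poly(r,k)$. As $H$ and $B_-$ are integer matrices, it suffices to try the $O^*(1)$ relevant powers of two $\theta\ge1/2$.
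\end{proof}

For example, take $k=7$. For nonzero $x\in\Z^3$ and small $\delta>0$, the expression $\langle x,y\rangle^2-\delta\|x\|^2$ is negative exactly when the integer vector $y$ is orthogonal to $x$. It is linear in the six quadratic monomials of $x$. This standard lifting (compare \cite{Eri95}) shows that beating $\gamma_7=4/3$ would beat the exponent $4/3$ for detecting point-line incidences in the plane.

\appendix

\section{Deferred Lower Bound Proofs}\label{app:lower}

\begin{lemma}\label{lem:semi}
Every continuous semialgebraic $f:\R\to\R$ that is not a polynomial is admissible via some $(\psi,q)$ with $\psi(w)=x_0+w^t$, where $x_0$ and $t\ge1$ are integers.
\end{lemma}

\begin{proof}
For large $x$, the graph of $f$ is a branch of a real algebraic curve. By the Newton--Puiseux theorem, there is an integer $t\ge1$ such that $f(x)=\sum_{l\le l_0}c_lx^{l/t}$ for large $x$, with a convergent series. Let $x_0$ be an integer. Since $(x_0+w^t)^{1/t}=w(1+x_0w^{-t})^{1/t}$, the function $f(x_0+w^t)$ is, for large $w$, a convergent Laurent series with finitely many positive powers of $w$. Hence $f(x_0+w^t)=q_{x_0}(w)+O(1/w)$ for a polynomial $q_{x_0}$.

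We are done unless $f(x_0+w^t)=q_{x_0}(w)$ identically for every integer $x_0$. In that case $f(x)=q_{x_0}((x-x_0)^{1/t})$ is analytic on $(x_0,\infty)$ for every $x_0$, so $f$ is analytic on $\R$. Expanding $f(w^t)=q_0(w)$ at $0$ shows that $q_0$ contains only powers of $w^t$. So $f$ agrees with a polynomial on $[0,\infty)$, and by analyticity on all of $\R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We run Algorithm~\ref{alg:red} on $\Hop_m$ with $O(\log n)$-bit entries. Each construction below works whenever $r,k\ge m^{c_f}$, for a constant $c_f$ depending on $f$. We may thus choose $m$ slowly growing and apply Fact~\ref{fact:sxy}.

Set $\beta_j=0$ if $y_j$ is kept and $\beta_j=1$ otherwise, and let $Z_{ij}=\langle x_i,y_j\rangle^2+\beta_j$. This is a nonnegative integer matrix of width $m^2+1$. When $j$ is the only witness kept, $Z$ has a zero in column $j$ and in no other column.

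(a) By continuity there is a rational $w_0$ with $h=|f(\psi(w_0))-q(w_0)|>0$. For an integer $\Lambda$, put $Z'=w_0\mathbf 1\mathbf 1^\top+\Lambda Z$. The LRA instance is $UV=\psi(Z')$, which has width $m^{O(1)}$. Write
\[
f(UV)=q(Z')+S+E,
\]
where $S$ is supported on the zeros of $Z$ and $E$ on the other entries. The nonzero entries of $S$ equal $\pm h$. By \eqref{eq:adm}, $\|E\|_\infty=O(\Lambda^{-c})$. Choose $\Lambda=\poly(n)$ so that
\begin{equation}\label{eq:small}
\|E\|_\infty\le h/(32n\Delta).
\end{equation}
The matrix $A_0=q(Z')$ has width $m^{O(1)}$. Let $\cM$ be the row space of its right factor, which we can compute without knowing the coefficients of $q$. Lemma~\ref{lem:detect} now applies. If $q=0$, then $A_0+S=S$ has rank one, so any $k\ge1$ works.

(b) Write $\psi(Z')=XY$ and define $U$ by \eqref{eq:sym}. The off-diagonal blocks of $f(UU^\top)$ decompose as in (a). We show that, for a suitable $T$, the diagonal blocks are close to polynomials of $XX^\top$ and $Y^\top Y$.

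Let $d=\deg\psi$ and fix an integer $D\ge\max(0,\deg q)$. For large $x$, the inverse $\psi^{-1}(x)$ is a convergent Puiseux series of order $x^{1/d}$. Put $g=q\circ\psi^{-1}$. Then $f(x)=g(x)+O(x^{-c/d})$, and termwise differentiation gives $g^{(D+1)}(x)=O(1/x)$. Let $\Gamma=\poly(n)$ bound the absolute entries of $XX^\top$ and $Y^\top Y$. Let $q_T(x)$ be the degree $D$ Taylor polynomial of $g(T^2+x)$ at $x=0$. For $|x|\le\Gamma\le T^2/2$,
\[
|f(T^2+x)-q_T(x)|=O\bigl(\Gamma^{D+1}T^{-2}+T^{-2c/d}\bigr).
\]
For a suitable integer $T=\poly(n)$ this is at most $h/(32n\Delta)$. Hence $f(UU^\top)=A_0+S+E$, where $E$ satisfies \eqref{eq:small} and
\[
A_0=\begin{pmatrix}q_T(XX^\top)&q(Z')\\ q(Z')^\top&q_T(Y^\top Y)\end{pmatrix}.
\]
Each block has width $m^{O(1)}$, with a right factor independent of the coefficients of $q$ and $q_T$. Let $\cM$ be spanned by the rows of these four right factors, padded with zeros. The matrix $S$ has rank at most $2$, and one of its rows is $\pm he_{n+j}^\top$. Since $\|E\|\le h/(16\Delta)$, Lemma~\ref{lem:detect} applies.

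(c) The function $|x|^p$ is continuous, semialgebraic and not a polynomial. By Lemma~\ref{lem:semi}, construction (b) gives $U$ such that $G=UU^\top$ satisfies $|G|^{\circ p}=A_0+S+E$ with $\|E\|\le h/(16\Delta)$. Use the instance $\delta U$ for a small power of two $\delta$. Then
\[
f(\delta^2G)=f_0(\delta^2G)+a\delta^{2p}(A_0+S+E+E'),
\qquad\|E'\|_\infty=O\bigl(\delta^{2\kappa}\|G\|_\infty^{p+\kappa}\bigr).
\]
Some $\delta=1/\poly(n)$ gives $\|E'\|\le h/(16\Delta)$. Add the rows of the right factor of $f_0(\delta^2G)$ to $\cM$. Lemma~\ref{lem:detect} applies with $|a|\delta^{2p}h$ in place of $h$. This quantity is at least $1/\poly(n)$, so it exceeds $4\alpha$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
If $f$ is a polynomial of degree $D$, then $f(UV)$ has width $(r+1)^D=n^{o(1)}$. Orthogonalizing the two factors reduces LRA to the singular value decomposition of a matrix of that order. Otherwise apply Lemma~\ref{lem:semi} and Theorem~\ref{thm:general}(b).
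\end{proof}

\section{Deferred Upper Bound Proofs}\label{app:upper}

We use the standard bound for length-squared sampling. Let $G\ne0$ have $n$ rows. Draw $i_1,\dots,i_s$ independently with probabilities $\pi_i=\|G_i\|^2/\|G\|^2$, and put $D=\sum_le_{i_l}e_{i_l}^\top/(s\pi_{i_l})$. For any fixed $F$ with $n$ columns, $FDG$ is an average of $s$ independent unbiased estimates of $FG$. Each has expected squared norm at most $\|F\|^2\|G\|^2$. Therefore
\begin{equation}\label{eq:amm}
\mathbb E\|FDG-FG\|^2\le\|F\|^2\|G\|^2/s .
\end{equation}

\begin{lemma}[Sampled regression, as in \cite{DMM08}]\label{lem:reg}
Let $W\in\R^{n\times w}$ have orthonormal columns, let $P=WW^\top$, and let $0<\zeta<1$. Form $D$ from $G=W$ with $s\ge8w^2/\zeta^3$ samples, and put $\tilde P=DW(W^\top DW)^{-1}W^\top$. For each fixed $F$, with probability at least $1-\zeta$ the inverse exists and
\[
\|F\tilde P-FP\|\le\zeta\|F-FP\| .
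\]
\end{lemma}

\begin{proof}
By \eqref{eq:amm} and Markov's inequality, each of the bounds $\|W^\top DW-I\|\le1/2$ and $\|F(I-P)DW\|\le\frac\zeta2\|F(I-P)\|$ fails with probability at most $\zeta/2$. If both hold, the inverse has operator norm at most $2$. The claim follows since $P\tilde P=P$, so that $F\tilde P-FP=F(I-P)\tilde P$.
\end{proof}

For $w=0$ we put $\tilde P=0$. The formula for $\tilde P$ is unchanged if $W$ is replaced by any basis of its column space. So $\tilde P$, like the leverage scores, can be computed in exact rational arithmetic, in factored form.

\begin{proof}[Proof of Lemma \ref{lem:lra}]
Write $\tau_t=\tau_t(A)$ and $\zeta=\epsilon^2/(100k)$. In this proof $B_t$ denotes the matrix produced in stage $t$. Each stage draws $\lceil k/\zeta^3\rceil$ residual samples, and its two leverage score samples are as in Lemma~\ref{lem:reg}. We prove by induction that $\|A-B_t\|\le(1+7\epsilon)\tau_t$, with failure probability at most $4\zeta$ per stage. This holds for $t=0$. In stage $t$ we may assume $R=A-B_{t-1}\ne0$. Then $0<\|R\|\le2\tau_{t-1}$.

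\emph{The row sample.} Let $D$ be the sampling matrix of the residual samples. Let $\Pi$ project onto the top $t$ left singular vectors of $A$. The matrix $A^*=\Pi B_{t-1}+\Pi DR$ has rank at most $t$ and rows in $\cW$, and $A^*-[A]_t=\Pi DR-\Pi R$. By \eqref{eq:amm}, with probability at least $1-\zeta$,
\begin{equation}\label{eq:fkv}
\|A^*-[A]_t\|\le\zeta\|R\|\le\epsilon^2\tau_{t-1}.
\end{equation}

\emph{The column sample.} Let $P$ and $\tilde P$ be as in Lemma~\ref{lem:reg} for $\cW$. The columns of $A\tilde P$ lie in $\cQ$. We claim that, with probability at least $1-2\zeta$, some matrix $A^{**}$ of rank at most $t$ with columns in $\cQ$ satisfies
\begin{equation}\label{eq:col}
\|A-A^{**}\|\le(1+4\epsilon)\tau_t .
\end{equation}

Suppose first that $\tau_t\ge\epsilon\tau_{t-1}$. Then \eqref{eq:fkv} gives $\|A-A^*\|\le(1+\epsilon)\tau_t$. Let $P^*$ project onto the row space of $A^*$, so that $PP^*=P^*$, and put $A^{**}=A\tilde PP^*$. By Lemma~\ref{lem:reg} with $F=A$,
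\[
\|A-A^{**}\|\le\|A-AP^*\|+\|A\tilde P-AP\|\le(1+\zeta)\|A-A^*\|,
\]
which gives \eqref{eq:col}.

Suppose instead that $\tau_t<\epsilon\tau_{t-1}$. The $t$-th singular value of $A$ then satisfies $\sigma_t=(\tau_{t-1}^2-\tau_t^2)^{1/2}\ge\tau_{t-1}/2$. Let $Z\in\R^{n\times t}$ hold the top $t$ right singular vectors, and let $E=A-[A]_t$. Since $A^*(I-P)=0$, inequality \eqref{eq:fkv} gives
\[
\sigma_t\|Z^\top(I-P)\|\le\|[A]_t(I-P)\|\le\epsilon^2\tau_{t-1},
\]
so $\|Z^\top(I-P)\|\le\epsilon$. Apply Lemma~\ref{lem:reg} with $F=Z^\top$ and with $F=E$, and put $C=Z^\top\tilde PZ$. Using $EZ=0$, we get
\[
\|C-I\|\le(1+\zeta)\epsilon\le\tfrac12,\qquad
\|E\tilde PZ\|\le\|E(P-I)Z\|+\zeta\|E\|\le2\epsilon\tau_t .
\]
Since $[A]_t=[A]_tZZ^\top$, the matrix
\[
A^{**}=A\tilde PZC^{-1}Z^\top=[A]_t+E\tilde PZC^{-1}Z^\top
\]
is within $4\epsilon\tau_t$ of $[A]_t$. This proves \eqref{eq:col}.

\emph{The regression.} Let $Q$ and $\tilde Q$ be as in Lemma~\ref{lem:reg} for $\cQ$. The algorithm sets $\hat A=\tilde Q^\top A$, which has columns in $\cQ$ and uses only the sampled rows of $A$. Put $A'=\hat A+(I-Q)A$. By Lemma~\ref{lem:reg} with $F=A^\top$, with probability at least $1-\zeta$,
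\[
\|A'-A\|=\|\hat A-QA\|\le\zeta\|A-QA\|\le\zeta\|A-A^{**}\|.
\]
Every matrix $B$ with columns in $\cQ$ satisfies $\|A'-B\|^2=\|\hat A-B\|^2+\|(I-Q)A\|^2$. Since $\|\hat A-B_t\|\le(1+\epsilon)\|\hat A-A^{**}\|$, it follows that $\|A'-B_t\|\le(1+\epsilon)\|A'-A^{**}\|$. Hence
\[
\|A-B_t\|\le\bigl(\zeta+(1+\epsilon)(1+\zeta)\bigr)\|A-A^{**}\|
\le(1+2\epsilon)(1+4\epsilon)\tau_t\le(1+7\epsilon)\tau_t .
\]
This completes the induction. The total failure probability is at most $4k\zeta<0.01$.

\emph{Cost.} Each stage reads $\poly(k/\epsilon)$ rows and columns of $A$ and works with matrices of width $\poly(k/\epsilon)$. Once the sampled indices are fixed, $\hat A$ is given by a rational formula in those rows and columns of $A$ alone. Its factors therefore have $L'=\poly(\log r,k,L,1/\epsilon)$ bits, and bit lengths do not accumulate across stages. If $\rank\hat A\le t$, we set $B_t=\hat A$ and factor it exactly. Otherwise $\tau_t(\hat A)\ge2^{-\poly(L',k,1/\epsilon)}$, because the product of the squared nonzero singular values of $\hat A$ is a nonzero sum of squared minors. In that case it suffices to compute the truncated singular value decomposition, in the coordinates of a basis of $\cQ$, to polynomially many bits. Residual samples are drawn only for $B_0,\dots,B_{k-1}$.
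\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coreset}]
Let $G$ have width $\rho$. We induct on the width $d$ of $F$, and prove the claim with a constant $K_d$. For $d=0$ we have $F=0$, and we take $C=\emptyset$ and $K_0=1$.

For $d\ge1$, let $a_i$ be the first coordinate of row $i$ of the left factor of $F$. On the rows with $a_i=0$, the matrix $F$ has width $d-1$, and we use induction directly. Split the other rows into $O(L)$ groups by $\lfloor\log_2|a_i|\rfloor$. For each group $I$, let $C_I$ be the set given by Fact~\ref{fact:span} for $G$ on $I$. For each $c\in C_I$, the matrix
\[
F^c_{ij}=F_{ij}-(a_i/a_c)F_{cj}\qquad(i\in I)
\]
has width $d-1$ and $O(L)$-bit factors. Let $C^c$ be the set given by induction for $F^c$ and $G$ on $I$. Let $C$ be the union of all the sets obtained. The recursion has constant depth and branching $O(L)$, which gives the bounds on size and time.

Fix a column $j$ and a group $I$, and put $\delta=\max_{i\in C}\min(|F_{ij}|,|G_{ij}|)$. If $|G_{cj}|\le\delta$ for all $c\in C_I$, then $|G_{ij}|\le2\rho\delta$ on $I$. Otherwise some $c\in C_I$ has $|G_{cj}|>\delta$, and therefore $|F_{cj}|\le\delta$. Then $|F^c_{ij}-F_{ij}|\le2\delta$ on $I$. So $\min(|F^c_{ij}|,|G_{ij}|)$ is at most $3\delta$ on $C^c$, and by induction at most $3K_{d-1}\delta$ on $I$. Hence $\min(|F_{ij}|,|G_{ij}|)\le(3K_{d-1}+2)\delta$ on $I$. The claim follows with $K_d=\max(2\rho,\,3K_{d-1}+2)$.
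\end{proof}

\end{document}
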